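# The Last Few Proposers Set the Clock: Rounds of Deferred Acceptance in Random Markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many rounds deferred acceptance takes in a large random matching market when all free men propose simultaneously. We treat the algorithm of Gale and Shapley and the accelerated version of Gutin, Karapetyan, Neary, Vickery and Yeo, whose gain in random markets was known only from simulations.

With $n$ agents on each side, the first takes order $n$ rounds and the second takes order $n/\ln n$. Neither count concentrates, and after scaling both converge to the same theta distribution. Unequal popularity slows the first algorithm by an explicit factor and has no first-order effect on the second. For uniform preferences, the speed-up is $(1+o(1))\ln n$ on almost every instance. With one extra proposer it rises to $(1+o(1))\,n/\ln^2 n$.

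## 1 Introduction

Gale and Shapley [GS62] described deferred acceptance (DA) as a sequence of rounds. In each round every free man makes one proposal, and every woman keeps the best offer she has seen. When an offer takes time to answer, the number of rounds measures how long the market takes to clear. It can be as large as $n^2-2n+2$. In random markets the number of *proposals* has been understood for decades, but it does not determine the number of rounds.

Gutin, Karapetyan, Neary, Vickery and Yeo [GKNVY24] introduced *accelerated deferred acceptance* (ADA), in which a woman who holds an offer rejects in advance every man she likes less. They proved that ADA finds the same matching and never needs more rounds. In their experiments its round count grows sublinearly, while that of DA is larger and varies widely between instances. These observations leave open how much time acceleration saves in a random market, and what the saving depends on. We answer both questions.

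We work in tiered markets [ABSTZ21], with $n$ agents on each side. A fraction $\epsilon_i$ of the women have score $\alpha_i$, and a fraction $\delta_j$ of the men have score $\beta_j$. Lists are sampled in proportion to these scores, so one tier on each side gives the uniform market. Put

$$c=\frac{\boldsymbol\epsilon\cdot\boldsymbol\alpha}{\alpha_{\min}}\ge 1,\qquad \vartheta=\sum_{k\ge1}\frac{\mathcal E_k}{k^2},$$

where the $\mathcal E_k$ are independent exponentials of mean one. The variable $\vartheta$ has mean $\pi^2/6$, variance $\pi^4/90$, and distribution function $\sum_{k\in\mathbb Z}(-1)^ke^{-k^2x}$ [BPY01].

Let $R$ and $R'$ be the numbers of rounds of DA and ADA. We prove the following as $n\to\infty$.

1. (Theorem 3.5.) $R/(cn)$ converges to $\vartheta$ in distribution, and $\mathbb E[R]\sim c\pi^2n/6$.
2. (Theorem 4.3.) For every tier structure, $R'\ln n/n$ converges to $\vartheta$ in distribution, and $\mathbb E[R']\sim \pi^2n/(6\ln n)$.
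3. (Theorem 5.4.) If the men form one tier and both algorithms run on the same instance, then $R/(R'\ln n)\to c$ in probability.
4. (Theorem 6.2.) In the uniform market with $n+1$ men and $n$ women, with high probability $R\sim n^2/\ln n$ and $R'\sim n\ln n$.

**Intuition and Observations.** Almost all of the time is spent on the last few men. Suppose $k$ men are free. Then $k$ women have had no proposal, and for small $k$ they lie in the bottom tier. A round of DA reaches one of them with probability about $k^2/(cn)$, so this stage lasts about $cn\,\mathcal E_k/k^2$ rounds. The last free man alone accounts for a fraction $6/\pi^2$ of the expected time. This is why there is no concentration.

By this point about $cn\ln n$ proposals have been made, and only about one proposal in $c\ln n$ is accepted. ADA skips the others at no cost. Unequal popularity thus has two effects: it makes the last women $c$ times harder to find, and it makes acceptances $c$ times rarer. Under ADA these effects cancel.

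Acceleration reduces the absolute spread of the running time, but not its relative spread. The limit law has standard deviation $\sqrt{2/5}$ times its mean for both algorithms.

**Techniques.** We first express the number of rounds as a weighted sum of coupon collector waiting times. For ADA we must then count the proposals that are not skipped. Different tiers of men skip at different rates, and a flow balance between the tiers removes this dependence.

Result 3 needs another idea, because the two algorithms order the proposals differently and so produce different rejection chains. We observe that each woman acts on the *times* of her proposals through a chain of comparators. Comparators cannot increase the squared distance between two schedules. After a change of clock, all remaining differences in timing have mean nearly zero, so the two schedules finish within $\widetilde O(\sqrt n)$ of each other.

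### 1.1 Related literature

The coupon collector bound on proposals is due to Wilson [Wil72], and the method of deferred decisions to Knuth [Knu76]. Pittel [Pit89] found the average ranks in the uniform market. Ashlagi, Braverman, Saberi, Thomas and Zhao [ABSTZ21] found them in tiered markets, where $c$ governs the total number of proposals. We use their model and their bound on the number of proposals of any one man. Ranks in unbalanced markets were found by Ashlagi, Kanoria and Leshno [AKL17] and by Pittel [Pit19].

On rounds, Tseng [Tse89] showed that a related parallel algorithm takes order $n$ steps on average. Floréen, Kaski, Polishchuk and Suomela [FKPS10] bounded the instability that remains after few rounds.

The constant $\pi^2/6$ appears in the work of Rivera, Sauerwald, Stauffer and Sylvester [RSSS19] on parallel dispersion of random walks on the complete graph. That process is our upper bound for DA in the uniform market, so result 1 is close to known ideas. The main contributions are results 2 and 3.

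Rejecting in advance goes back to the extended Gale–Shapley algorithm [GI89]. The link between stable matching and comparators is due to Mayr and Subramanian [MS92].

Section 2 sets up the model. Sections 3 and 4 treat DA and ADA, Section 5 compares them on one instance, and Section 6 adds one man. Routine estimates are in the appendices.

## 2 Definitions and Preliminaries

**Definition 2.1.** Fix positive vectors $\boldsymbol\alpha,\boldsymbol\epsilon,\boldsymbol\beta,\boldsymbol\delta$, where the entries of $\boldsymbol\epsilon$ and of $\boldsymbol\delta$ each sum to one. In the *tiered market* of size $n$, tier $i$ contains $\epsilon_in$ women and tier $j$ contains $\delta_jn$ men, up to rounding.

- A woman $w$ in tier $i$ has weight $q_w=\alpha_i/(n\,\boldsymbol\epsilon\cdot\boldsymbol\alpha)$. Each man independently samples his list from $q$ without replacement.
- Each woman gives each man in tier $j$ an independent exponential *cost* of rate $\beta_j$, and she prefers lower costs. Equivalently, she samples her list in proportion to the men's scores.

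The smallest weight is $q_{\min}=1/(cn)$, and the largest is $q_{\max}=O(1/n)$. The *bottom tier* consists of all women of weight $q_{\min}$.

In each round, every free man takes one turn, continuing down his list from where he last stopped.

- In **DA** he *visits* the next woman and proposes to her.
- In **ADA** he visits women one after another. He passes over each woman who, at the start of the round, held a man she prefers to him. He proposes to the first who did not.

At the end of the round each woman keeps the best among her partner and her new proposers. We count the rounds in which some proposal is made.

Passing over a woman has the same effect as proposing and being rejected. The classical fact that the order of proposals is irrelevant therefore gives the following.

**Lemma 2.2** ([GS62, MW71]). *On every instance, DA and ADA visit the same set of pairs.*

**Lemma 2.3** ([ABSTZ21, Corollary 3.6 of the arXiv version]). *For each constant $C\ge1$ there is a constant $C'$ such that, with probability at least $1-n^{-C}$, no man in a tiered market visits more than $C'\ln^2n$ women.*

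### 2.1 Generating a run from draws

We reveal preferences only when they are needed. Each tier $j$ of men has an infinite *stream* of independent items. An item consists of a woman sampled from $q$ and an independent exponential of rate $\beta_j$.

The turns within a round are taken in a fixed order. A man who needs a woman to visit *draws* the next item from the stream of his tier. If he has already visited that woman, the draw is a *repeat*, and he discards it. Otherwise he visits her, and the exponential becomes her cost for him.

For either algorithm this produces a run with the correct distribution. The stream used for each draw is determined by the past, so the successive women drawn are independent samples from $q$.

Let $T_k$ be the number of draws made when exactly $k$ women first remain undrawn, with $T_n=0$. *Phase $k$* consists of the draws in $(T_k,T_{k-1}]$. Let $\tau_k$ be its length, and let $P_k\le\tau_k$ be the number of proposals in it. Define

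$$S_k=\sum_{l\le k}\frac{\tau_l}{l},\qquad S=S_n.$$

A woman is matched at the end of a round exactly when she has been drawn. Hence a round that begins with $k$ undrawn women has $k$ free men. It contains exactly $k$ proposals, since an undrawn woman is available to everyone.

**Notation.** Put

$$K=\lceil\ln^3n\rceil,\qquad t_\pm=\big\lfloor(1\pm(\ln n)^{-1/2})\,cn\ln n\big\rfloor .$$

The *endgame* consists of phases $K,\dots,1$. An event is *likely* if it fails with probability $O(e^{-\sqrt{\ln n}})$. Implicit constants may depend on the tier structure.

## 3 The Coupon Collector and the Rounds of Deferred Acceptance

The waiting times $\tau_k$ are those of a coupon collector with probabilities $q$. The following facts are proved in Appendix A.

**Lemma 3.1.**

1. *$\mathbb E[\tau_k]\le cn/k$, $\mathbb E[S-S_k]\le cn/k$, and $\mathbb E[S^2]=O(n^2)$.*
2. *It is likely that $t_-<T_K\le T_0\le t_+$.*
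3. *$S/(cn)$ converges to $\vartheta$ in distribution, and its mean converges to $\pi^2/6$.*

The next lemma converts proposals into rounds. It is deterministic.

**Lemma 3.2.** *For either algorithm and every $k\le n$, the number of rounds lies between*

$$\sum_{l\le k}\frac{P_l}{l}-k\qquad\text{and}\qquad\sum_{l\le n}\frac{P_l}{l}.$$

*At most $1+S-S_k$ rounds begin before $T_k$.*

*Proof.* Give each proposal the weight $1/h$, where $h$ is the number of proposals in its round. The weights sum to the number of rounds. A proposal in phase $l$ has $h\ge l$, which proves the upper bound. At most one of the rounds that begin before $T_k$ continues past $T_k$, which proves the last claim.

For the lower bound, let $\rho_l$ count the rounds that begin with exactly $l$ undrawn women. Each has $l$ proposals. Any other proposal in phase $l$ belongs to the round in progress at time $T_l$. If that round began with $h>l$ undrawn women, then $h-l$ of its proposals have already been used to reach new women, so at most $l$ remain. Thus $P_l\le l\rho_l+l$. Divide by $l$ and sum over $l\le k$. ∎

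This argument does not use the women's preferences. Since $P_l\le\tau_l$, it gives an analogue for rounds of Wilson's bound on proposals.

**Proposition 3.3.** *If the women's lists are replaced by arbitrary fixed lists, the expected number of rounds of either algorithm is less than $c\pi^2n/6$.*

For the matching lower bound we need repeats to be rare. Let $Z$ be their total number. The proof is again in Appendix A.

**Lemma 3.4.** *For either algorithm, it is likely that every man visits $O(\ln^2n)$ women and that $Z\le n^{1/3}$.*

**Theorem 3.5.** *In a tiered market, $R/(cn)$ converges to $\vartheta$ in distribution, and $\mathbb E[R]=(1+o(1))\,c\pi^2n/6$.*

*Proof.* In DA every draw is a proposal or a repeat, so $P_l\ge\tau_l-Z$. Lemma 3.2 with $k=K$ gives

$$0\le S-R\le (S-S_K)+K+ZK.$$

The first term has mean $o(n)$, and the other two are $o(n)$ on the event of Lemma 3.4. The complement of that event contributes $o(n)$ to $\mathbb E[S]$, by Cauchy–Schwarz and Lemma 3.1(1). Hence $\mathbb E|R-S|=o(n)$, and Lemma 3.1(3) completes the proof. ∎

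## 4 Rounds of the Accelerated Algorithm

Throughout this section the draws are those of ADA. At any moment, a drawn woman's *leader* is her best visitor so far, and her *threshold* is his cost. A draw is an *$(i,j)$-displacement* if it makes a man of tier $i$ the leader in place of a man of tier $j$.

### 4.1 The probability of a displacement

The number of draws from each stream depends on the run. We handle this by estimating displacement probabilities for all possible counts at once.

For a vector $\mathbf u=(u_j)$ of nonnegative integers, consider the first $u_j$ items of each stream $j$, including any that were discarded as repeats. Let $y_w(\mathbf u)$ be the least exponential among those items that name $w$. Let $W_j(\mathbf u)$ be the set of women for whom this minimum exists and comes from stream $j$. Define

$$d_{ij}(\mathbf u)=\sum_{w\in W_j(\mathbf u)}q_w\big(1-e^{-\beta_iy_w(\mathbf u)}\big),\qquad B_j=\beta_ju_j,\qquad B=\sum_jB_j .$$

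**Lemma 4.1.** *It is likely that, uniformly over $i,j$ and all $\mathbf u$ with $t_-\le\sum_ju_j\le t_+$,*

$$d_{ij}(\mathbf u)=\frac{\beta_in}{B}\Big(\frac{B_j}{B}+o(1)\Big).$$

The proof is in Appendix B.

Suppose a man of tier $i$ is about to draw, and $\mathbf u$ counts the items drawn so far. The conditional probability of an $(i,j)$-displacement differs from $d_{ij}(\mathbf u)$ only because of two groups of women: those he has already visited, and those named in a repeat. On the event of Lemma 3.4, the difference is therefore $O(n^{-2/3})$.

### 4.2 Proposals in the endgame

**Proposition 4.2.** *It is likely that, uniformly over $k\le K$,*

$$P_k=(1+o(1))\frac{\tau_k}{c\ln n}+O(n^{2/3}).$$

*Proof.* We work on the events of Lemmas 3.1(2), 3.4 and 4.1, and on two further likely events introduced below. Fix $k\le K$. Let $N_{ij}$ count the $(i,j)$-displacements in phase $k$. We write $\mathrm{err}$ for any quantity of size $o(\tau_k/\ln n)+O(n^{2/3})$.

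*Step 1: almost all proposals are displacements.* Every displacement is a proposal. Conversely, consider a proposal to a woman who has had no earlier proposal in the same round. It is either a displacement or her first visit, and phase $k$ contains only one first visit.

Let $Q$ count the endgame proposals, among the first $t_+$ draws, to women who have already had a proposal in the same round. A round in progress at time $T_K$ contributes at most $K$, as in Lemma 3.2. In later rounds each draw contributes with conditional probability at most $Kq_{\max}$. So

$$\mathbb E[Q]\le K+t_+Kq_{\max}=O(\ln^4n),$$

and $Q\le n^{1/3}$ is likely. It follows that

$$P_k=\sum_{i,j}N_{ij}+\mathrm{err}. \tag{1}$$

*Step 2: the number of displacements.* The running count of $(i,j)$-displacements, minus the sum of their conditional probabilities, is a martingale. Its variance after at most $t_+$ draws is at most $t_+$. By Doob's inequality, it is likely that all these martingales stay within $n^{2/3}$ of zero.

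Evaluate $B_j$ and $B$ at time $T_k$. Then $B=\Theta(n\ln n)$, and during the phase these quantities change by only $O(t_+-t_-)=o(B)$. Let $\Delta_i$ be the number of draws by tier $i$ in the phase, and put $\Delta=\sum_i\beta_i\Delta_i$. Lemma 4.1 gives

$$N_{ij}=\frac{n}{B}\,\beta_i\Delta_i\,\frac{B_j}{B}+\mathrm{err}. \tag{2}$$

By (1) and (2),

$$P_k=\frac{n\Delta}{B}+\mathrm{err}. \tag{3}$$

*Step 3: balance between tiers.* Different women have different leaders, so during phase $k$ at most $k$ men are not leaders. The number of leaders in any tier $i$ thus changes by at most $k$ over the phase. Allowing for the one first visit, we get

$$\Big|\sum_jN_{ij}-\sum_jN_{ji}\Big|\le k+1 .$$

Substituting (2),

$$\frac nB\,\beta_i\Delta_i=\frac{n\Delta}{B}\cdot\frac{B_i}{B}+\mathrm{err}.$$

Divide by $\beta_i$ and sum over $i$. Since $\sum_i\Delta_i=\tau_k$ and $\sum_iB_i/\beta_i=T_k$, this yields

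$$\frac{n\tau_k}{B}=\frac{n\Delta}{B}\cdot\frac{T_k}{B}+\mathrm{err}.$$

The ratio $B/T_k$ is bounded, so $n\Delta/B=n\tau_k/T_k+\mathrm{err}$. Now use (3) and $T_k=(1+o(1))cn\ln n$. ∎

**Theorem 4.3.** *In every tiered market, $R'\ln n/n$ converges to $\vartheta$ in distribution, and*

$$\mathbb E[R']=(1+o(1))\frac{\pi^2}{6}\,\frac{n}{\ln n}.$$

*Proof.* Apply Lemma 3.2 with $k=K$, using $P_l\le\tau_l$ for $l>K$. On the event of Proposition 4.2,

$$\Big|R'-\frac{S}{c\ln n}\Big|\le o\Big(\frac S{\ln n}\Big)+2(S-S_K)+O(Kn^{2/3}).$$

By Lemma 3.1(1), the right side has mean $o(n/\ln n)$.

Off that event we use $R'\le S$. By Cauchy–Schwarz, its contribution to the mean is $O(ne^{-\sqrt{\ln n}/2})=o(n/\ln n)$. Therefore

$$\mathbb E\Big|R'-\frac{S}{c\ln n}\Big|=o\Big(\frac n{\ln n}\Big),$$

and Lemma 3.1(3) applies. ∎

## 5 The Two Algorithms on the Same Instance

Theorems 3.5 and 4.3 use different sequences of draws, so they do not describe the joint law of $R$ and $R'$. We now compare the two runs directly.

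### 5.1 Women as comparators

Let $\mathcal P$ be the common set of visited pairs. For $e\in\mathcal P$, let $s(e)$ and $s'(e)$ be the numbers of rounds completed before the visit $e$ in DA and in ADA. Let $I(e)=1$ if this visit is a proposal in ADA, and $I(e)=0$ otherwise. Define

$$a(e)=s(e)+1,\qquad a'(e)=s'(e)+I(e).$$

Write $f\succ e$ if $f\in\mathcal P$ involves the same woman as $e$ and she prefers $f$. If $e$ is not in the final matching, let $e^+$ be the same man's next visit.

**Lemma 5.1.** *For every $e\in\mathcal P$ outside the final matching,*

$$s(e^+)=\max\Big\{a(e),\ \min_{f\succ e}a(f)\Big\}.$$

*Moreover, $R=\max_wb_w$, where $b_w$ is the minimum of $a$ over the visits to $w$. The same statements hold for $s',a',R'$ and the corresponding minima $b'_w$.*

*Proof.* In DA, a proposal is rejected at the end of the first round by which both it and a better proposal have arrived. This is the stated recursion.

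For ADA, put $\sigma=\min_{f\succ e}s'(f)$. Every $f\succ e$ with $s'(f)=\sigma$ is a proposal, because no better man visited her in an earlier round. Hence $\min_{f\succ e}a'(f)=\sigma+1$. There are two cases.

- If $\sigma<s'(e)$, the man passes over her. Then $s'(e^+)=s'(e)=a'(e)\ge\sigma+1$.
- If $\sigma\ge s'(e)$, he proposes and is rejected at the end of round $\sigma+1$. Then $s'(e^+)=\sigma+1\ge a'(e)$.

The recursion holds in both cases. Finally, $b_w$ and $b'_w$ are the rounds in which $w$ first receives a proposal, and each algorithm stops once every woman has received one. ∎

We now change the clock of ADA. Given positive numbers $\lambda_1,\lambda_2,\dots$, put $G(r)=\lambda_1+\dots+\lambda_r$, with $G(0)=0$. Define

$$D(e)=s(e)-G(s'(e)),\qquad \xi(e)=1-\lambda_{s'(e)+1}I(e).$$

**Lemma 5.2.** *On every instance,*

$$\big(R-G(R')\big)^2\le\sum_{e\in\mathcal P}\big(2D(e)\xi(e)+\xi(e)^2\big).$$

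*Proof.* For real $x,y,x',y'$, the rearrangement inequality gives

$$(x\vee y-x'\vee y')^2+(x\wedge y-x'\wedge y')^2\le(x-x')^2+(y-y')^2. \tag{4}$$

Fix a woman $w$ with visits $e_1\succ\dots\succ e_\ell$. Her final partner is the man of $e_1$. For $h=2,\dots,\ell$, apply (4) with

$$x=a(e_h),\qquad y=\min_{g<h}a(e_g),\qquad x'=G(a'(e_h)),\qquad y'=\min_{g<h}G(a'(e_g)).$$

Since $G$ is increasing, Lemma 5.1 identifies the difference of the maxima as $D(e_h^+)$. Also $a(e)-G(a'(e))=D(e)+\xi(e)$. The terms with minima telescope, leaving

$$\big(b_w-G(b'_w)\big)^2+\sum_{h\ge2}D(e_h^+)^2\le\sum_{h\ge1}\big(D(e_h)+\xi(e_h)\big)^2 .$$

Sum over $w$. Each pair in $\mathcal P$ is either a man's first visit, where $D=0$, or equals $e^+$ for exactly one $e$. Hence

$$\sum_w\big(b_w-G(b'_w)\big)^2\le\sum_{e\in\mathcal P}\big((D(e)+\xi(e))^2-D(e)^2\big).$$

The lemma follows because $|R-G(R')|\le\max_w|b_w-G(b'_w)|$. ∎

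### 5.2 Choosing the clock

Assume now that the men form one tier, with score $1$. Let $y_w^{(r)}$ be the threshold of $w$ at the start of round $r$ of ADA, taken to be $\infty$ if she is undrawn. Set

$$p_r=\sum_wq_w\big(1-e^{-y_w^{(r)}}\big),\qquad\lambda_r=\min\{1/p_r,\ \ln^2n\}.$$

Thus $\lambda_r$ is roughly the number of visits per proposal in round $r$.

**Proposition 5.3.** *With this clock, $\mathbb E\big[(R-G(R'))^2\big]=O(n\ln^8n)$.*

*Proof.* Fix a man $m$ and an index $h$. Let $e$ be the $h$-th pair on his list, and let $V$ be the set of his first $h-1$ women. Let $\mathcal F_e$ be generated by:

- the other men's lists;
- the first $h-1$ entries of $m$'s list;
- all costs except those of $m$ at women outside $V$.

Neither algorithm consults anything outside $\mathcal F_e$ before it reaches $e$. So the event $\{e\in\mathcal P\}$ is $\mathcal F_e$-measurable. On that event, so are $D(e)$, the round $r=s'(e)+1$, and the thresholds at the start of that round.

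Given $\mathcal F_e$, the woman of $e$ is sampled from $q$ restricted to the complement of $V$, and her cost for $m$ is a fresh exponential. Therefore, whenever $q(V)\le1/2$,

$$\mathbb E[I(e)\mid\mathcal F_e]=p_r+O(q(V)). \tag{5}$$

Taking expectations term by term in Lemma 5.2, we obtain

$$\mathbb E\big[(R-G(R'))^2\big]\le\mathbb E\sum_{e\in\mathcal P}\Big(2|D(e)|\,\big|\mathbb E[\xi(e)\mid\mathcal F_e]\big|+\xi(e)^2\Big). \tag{6}$$

Every round contains a visit, so we always have $|D(e)|\le|\mathcal P|\ln^2n$. We also have $|\xi(e)|\le\ln^2n$.

Let $\mathcal G$ be the event that all of the following hold:

- $|\mathcal P|\le 6cn\ln n$;
- every man visits $O(\ln^2n)$ women;
- $p_r\ge\ln^{-2}n$ in every round.

By Lemma 2.3 and Lemma B.1 in the appendix, $\mathcal G$ fails with probability $O(n^{-5})$.

On $\mathcal G$ we have $\lambda_rp_r=1$, so (5) gives $|\mathbb E[\xi(e)\mid\mathcal F_e]|=O(\ln^4n/n)$. The sum in (6) is then

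$$O(n\ln n)\cdot\Big(O(n\ln^3n)\cdot O\big(\ln^4n/n\big)+\ln^4n\Big)=O(n\ln^8n).$$

Off $\mathcal G$ we use $|\mathcal P|\le n^2$. The sum is then $O(n^4\ln^4n)$, which contributes $o(1)$ to the expectation. ∎

**Theorem 5.4.** *Suppose the men form one tier, and run both algorithms on the same instance. Then $R/(R'\ln n)\to c$ in probability.*

*Proof.* Let $R'_0$ count the rounds of ADA that begin before $T_K$. Lemmas 3.1(1) and 3.2 give $\mathbb E[R'_0]=O(n/\ln^3n)$.

Suppose a later round $r$ begins after $t$ draws. Then $p_r$ differs from $d_{11}(t)$ by at most $(Z+K)q_{\max}$. By Lemmas 3.1(2), 3.4 and 4.1, it is likely that in all these rounds

$$p_r=(1+o(1))\frac nt=\frac{1+o(1)}{c\ln n}.$$

Consequently,

$$G(R')=(1+o(1))\,cR'\ln n+O(R'_0\ln^2n).$$

The last term is $o(n)$ in probability, and so is $R-G(R')$ by Proposition 5.3. Since $R/n$ converges in distribution to the positive variable $c\vartheta$, the theorem follows. ∎

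## 6 One Extra Man

Now take uniform preferences with $n+1$ men and $n$ women. We use the following known description of the outcome.

**Lemma 6.1** ([Pit19]; see also [AKL17]). *With high probability, in every stable matching of this market, the women's ranks of their partners sum to $(1+o(1))n\ln n$, and the matched men's ranks sum to $(1+o(1))n^2/\ln n$.*

**Theorem 6.2.** *With high probability, $R=(1+o(1))n^2/\ln n$ and $R'=(1+o(1))n\ln n$.*

*Proof.* Call a round *early* if some woman is undrawn at its start, and *late* otherwise. A late round has one free man and one proposal.

An early round with $k$ undrawn women has $k+1$ proposals. The weighting argument of Lemma 3.2 therefore bounds the number of early rounds by $S+1$, which has mean $O(n)$.

After time $T_0$, at most one turn remains in the last early round. So the early rounds contain at most $T_0+n$ visits, which is $O(n\ln n)$ with high probability.

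The total number of proposals in DA is the sum of the matched men's ranks, plus $n$ for the unmatched man. Lemma 6.1 now gives the claim for $R$.

For ADA, give each woman a private sequence of $n+1$ independent costs. Assign its $h$-th entry to her $h$-th visitor, and assign the unused entries to the remaining men at the end. This generates uniform preferences.

Call an entry a *record* if it is smaller than all earlier entries of its sequence. The record indicators are independent, and position $h$ is a record with probability $1/h$. A visit in a late round is a proposal exactly when it receives a record. By Chebyshev's inequality, all the sequences together contain $(1+o(1))n\ln n$ records with high probability. This proves the upper bound on $R'$.

For the lower bound, fix $\eta>0$. Call a woman *typical* if:

1. she has at most $\ln^2n$ visitors in the early rounds;
2. she ranks her final partner among her best $\ln^2n$ men;
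3. none of her first $n/\ln^3n$ entries is among her $\ln^2n$ smallest;
4. she has at least $(1-\eta)\ln n$ records at positions in $(\ln^2n,\ n/\ln^3n]$.

With high probability, conditions 1 and 2 each fail for only $O(n/\ln n)$ women. This follows from the bound on early visits and from Lemma 6.1. For a given woman, condition 3 fails with probability at most $1/\ln n$ by a union bound, and condition 4 fails with probability $o(1)$ by Chebyshev's inequality. By Markov's inequality, all but $o(n)$ women are typical with high probability.

By conditions 2 and 3, a typical woman has more than $n/\ln^3n$ visitors. By conditions 1 and 4, she then receives proposals in at least $(1-\eta)\ln n$ late rounds. Each late round has only one proposal, so $R'\ge(1-\eta-o(1))n\ln n$. As $\eta$ was arbitrary, the proof is complete. ∎

## 7 Summary

In a balanced random market, the last few free men determine the running time of deferred acceptance. Rejecting in advance shortens that time by a logarithmic factor and removes its first-order dependence on the tiers, while the limiting shape of its distribution stays the same. With one extra proposer the saving becomes almost linear in $n$.

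Several questions remain. We proved the instance-by-instance comparison only when the men form one tier, although the separate limit laws hold for all tier structures. We treated imbalance only for one extra man and uniform preferences. Our results also do not cover the more strongly correlated preferences in the experiments of [GKNVY24].

## Appendix A: Estimates for the coupon collector

*Proof of Lemma 3.1.* (1) Given the history up to $T_k$, the variable $\tau_k$ is geometric with success probability at least $k/(cn)$. So $\mathbb E[\tau_k]\le cn/k$ and $\|\tau_k\|_2\le\sqrt2\,cn/k$. Divide by $k$ and sum, using the triangle inequality for the second moment.

(2) Extend the sequence of sampled women beyond $T_0$ by independent samples from $q$. Woman $w$ is undrawn after $t$ draws with probability $(1-q_w)^t$. Therefore

$$\mathbb P[T_0>t_+]\le ne^{-t_+/(cn)}=O(e^{-\sqrt{\ln n}}).$$

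At time $t_-$, the number of undrawn women in the bottom tier has mean $\Theta(e^{\sqrt{\ln n}})$. Its variance is at most its mean, because $1-q_w-q_{w'}\le(1-q_w)(1-q_{w'})$. By Chebyshev's inequality it is likely to exceed $K$, which gives $T_K>t_-$.

(3) Every weight outside the bottom tier exceeds $q_{\min}$ by a constant factor. So the expected number of women outside the bottom tier who are undrawn at time $t_-$ is $n^{-\Omega(1)}$.

Fix $k$. By (2), with probability tending to one, all women undrawn at time $T_k$ are in the bottom tier. Given such a history, $\tau_k,\dots,\tau_1$ are independent geometric variables, and $\tau_l$ has success probability $l/(cn)$. Thus $S_k/(cn)$ converges in distribution to $\sum_{l\le k}\mathcal E_l/l^2$.

The bound on $\mathbb E[S-S_k]$ lets us send $k$ to infinity. The bound on $\mathbb E[S^2]$ gives convergence of the means. ∎

*Proof of Lemma 3.4.* By Lemmas 2.2 and 2.3, it is likely that no man visits more than $L=O(\ln^2n)$ women. Among the first $t_+$ draws, count the repeats made by men who have so far visited at most $L$ women. This count has mean at most $t_+Lq_{\max}=O(\ln^3n)$, so by Markov's inequality it is likely to be at most $n^{1/3}$. It equals $Z$ when $T_0\le t_+$ and no man exceeds $L$ visits. ∎

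## Appendix B: Estimates for the thresholds

We use the bounded differences inequality [McD89]. Suppose a function of $t$ independent variables changes by at most $b$ when one variable is changed. Then it deviates from its mean by more than $x$ with probability at most $2\exp(-2x^2/(tb^2))$.

*Proof of Lemma 4.1.* Fix $\mathbf u$. Let $\Gamma_{j,w}$ be $\beta_j$ times the number of the first $u_j$ items of stream $j$ that name $w$, and put $\Gamma_w=\sum_j\Gamma_{j,w}$.

Condition on these counts, with $\Gamma_w>0$. The minimum $y_w(\mathbf u)$ is exponential with rate $\Gamma_w$. Independently of its value, it comes from stream $j$ with probability $\Gamma_{j,w}/\Gamma_w$. Hence

$$\mathbb E[d_{ij}(\mathbf u)]=\sum_wq_w\,\mathbb E\Big[\frac{\beta_i}{\beta_i+\Gamma_w}\cdot\frac{\Gamma_{j,w}}{\Gamma_w};\ \Gamma_w>0\Big].$$

We have $\mathbb E[\Gamma_{j,w}]=q_wB_j$ and $q_wB=\Theta(\ln n)$. By Bernstein's inequality, for a given $w$, all the $\Gamma_{j,w}$ lie within $(\ln n)^{3/4}$ of their means except with probability $e^{-\Omega(\sqrt{\ln n})}=o(1/\ln n)$. The expectation in each term is therefore

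$$\frac{\beta_i}{q_wB}\Big(\frac{B_j}{B}+o(1)\Big),$$

uniformly in $w$ and $\mathbf u$. Summing over the $n$ women gives the claimed value for the mean.

Changing one item affects at most two women, so it changes $d_{ij}(\mathbf u)$ by at most $2q_{\max}$. A deviation of $n^{-1/3}=o(1/\ln n)$ thus has probability $\exp(-\Omega(n^{1/3}/\ln n))$. There are only polynomially many vectors $\mathbf u$, and a union bound finishes the proof. ∎

**Lemma B.1.** *Suppose the men form one tier with score $1$. With probability $1-O(n^{-5})$, ADA makes at most $6cn\ln n$ draws, and $p_r\ge\ln^{-2}n$ in every round.*

*Proof.* Put $t=\lfloor6cn\ln n\rfloor$. Then $\mathbb P[T_0>t]\le ne^{-t/(cn)}=O(n^{-5})$.

Let $p^*=\sum_wq_w(1-e^{-y_w(t)})$, where $y_w(t)=\infty$ if none of the first $t$ items names $w$. When $T_0\le t$, every threshold of $w$ during the run is at least $y_w(t)$. So $p_r\ge p^*$ for all $r$.

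Let $N_w$ count the first $t$ items that name $w$. By Jensen's inequality,

$$\mathbb E[p^*]=\sum_wq_w\,\mathbb E\Big[\frac1{1+N_w}\Big]\ge\frac1{1+tq_{\max}}=\Omega\Big(\frac1{\ln n}\Big).$$

Changing one item changes $p^*$ by at most $2q_{\max}$. The bounded differences inequality then gives $p^*\ge\ln^{-2}n$, except with probability $\exp(-\Omega(n/\ln^3n))$. ∎
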